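\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\op}[1]{\medskip\noindent\underline{\textsc{#1:}}}

\title{Maximal Independent Sets of Dynamic Rectangles:\\ Beyond Uniform Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choosing the labels to show on a map amounts to choosing pairwise disjoint rectangles, and a natural requirement is that no further label fits. When labels come and go, this is the problem of maintaining a maximal independent set (MIS) of a dynamic set of axis-parallel rectangles. Bhore, Li, and N\"ollenburg solved it deterministically with polylogarithmic update time when all rectangles have the same width and the same height.

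We give deterministic algorithms with polylogarithmic \emph{worst-case} update time for (i) rectangles of unit height and arbitrary width and (ii) squares of arbitrary size. The bounds depend only on the number $n$ of rectangles, not on their coordinates or size ratios. We continue with amortized bounds: polylogarithmic time for any constant number of classes of fixed height, fixed width, or fixed aspect ratio, and $\Ot(\sqrt n)$ time for arbitrary rectangles. In these two settings sublinear worst-case time is impossible. We conclude with a barrier: deterministic polylogarithmic amortized time for rectangles of aspect ratio at most $1+\eta$, for any fixed $\eta>0$, would solve online Boolean matrix-vector multiplication in $N^{7/3}\log^{O(1)}N$ time.
\end{abstract}

\section{Introduction}
The labels of point features on a map are usually represented by axis-parallel rectangles. Names set in one font have a common height but different widths. Icons and photographs scaled by importance are squares of different sizes. The displayed labels must form an independent set in the intersection graph, and a label should be hidden only if a displayed label is in its way. These two conditions define a \emph{maximal independent set} (MIS). We study how to maintain an MIS while rectangles are inserted and deleted.

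Bhore, Li, and N\"ollenburg~\cite{BLN} gave a deterministic algorithm for unit squares with $O(\log n\log\log n)$ update time, or $O(\log n/\log\log n)$ amortized time with a faster range searching structure. Their proof rests on a packing property: only a constant number of selected squares lie near a deleted one. Hence the vacated region has constant complexity, and at most four squares can enter it.

Both consequences fail for labels of different sizes. A large label may be surrounded by many small selected ones, so that deciding whether some label fits is no longer a range query. Moreover, deleting one large label may force $\Omega(n)$ small ones into the solution. We overcome both difficulties for the two label models above.

\paragraph{Related Work.}
Most work on dynamic geometric independent sets approximates the \emph{maximum} independent set. For unit-height rectangles, Bhore et al.~\cite{BLN} maintain a $2$-approximation, with an update time that can be linear in $n$. Henzinger et al.~\cite{HNW} treat hypercubes and boxes with bounded coordinates, Cardinal et al.~\cite{CIK} fat objects, Bhore et al.~\cite{BNTW} disks, and Bhore and Chan~\cite{BC} arbitrary rectangles. Such approximate solutions need not be maximal. We know of no earlier deterministic algorithm with polylogarithmic update time, even amortized, for an MIS of unit-height rectangles or of arbitrary squares.

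In general graphs, an MIS can be maintained under edge updates in polylogarithmic expected time against an oblivious adversary~\cite{BDHSS,CZ}. The known bounds for deterministic algorithms~\cite{AOSS,GK} and against adaptive adversaries~\cite{CFZ} are polynomial, and Bernstein et al.~\cite{BBFKS} prove a conditional polynomial lower bound. These algorithms store the edges, and a single rectangle can contribute $\Omega(n)$ of them.

\paragraph{Results and Organization.}
All our algorithms are deterministic and store the MIS explicitly. The notation $\Ot$ hides factors $\log^{O(1)}n$.

In Section~\ref{sec:free} we develop data structures that find a rectangle avoiding a dynamic set of obstacles. Section~\ref{sec:wc} contains our main results: an MIS can be maintained in $\Ot(1)$ worst-case update time for unit-height rectangles (Theorem~\ref{thm:height}) and for arbitrary squares (Theorem~\ref{thm:squares}). Each extends the polylogarithmic guarantee of~\cite{BLN} to a much larger class. The exponents of our logarithms are large and not optimized, so for unit squares the algorithm of~\cite{BLN} remains faster.

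Section~\ref{sec:am} gives amortized bounds for mixtures of label classes and for arbitrary rectangles (Theorem~\ref{thm:am}). Section~\ref{sec:lb} asks whether the main results could hold for all rectangles. In the worst case the answer is no, and an amortized version would yield a very fast algorithm for online matrix-vector multiplication (Theorem~\ref{thm:lb}).

\section{Model and Notation}\label{sec:model}
The set $\cR$ of closed axis-parallel rectangles is initially empty and never has more than $n$ members, where $n$ is given. Empty data structures are set up in $\Ot(n)$ time. Rectangles have positive side lengths and distinct identifiers, which we use to break ties. The maintained independent set is $M$. A point set \emph{stabs} a family if every member of the family contains one of its points. All distances are $L_\infty$ distances. We write $|I|$ for the length of an interval and $|s|$ for the side length of a square. We use a real RAM with $\lfloor x\rfloor$ and $\lfloor\log_2x\rfloor$; these two operations serve only to place a new rectangle on a grid.

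We rely on two deterministic tools.
\begin{itemize}
\item \emph{Range trees}~\cite{WL}. In any fixed dimension, $m\le n$ points can be stored in $\Ot(m)$ space so that insertions, deletions, and queries take $\Ot(1)$ worst-case time. A query returns a point of an orthogonal range that minimizes or maximizes a given coordinate.
\item \emph{List labeling}~\cite{Wil}. The elements of a list of length $O(n)$ can be given increasing integer labels from a range of size $O(n)$, with $O(\log^2n)$ worst-case time and label changes per insertion or deletion.
\end{itemize}

\section{Data Structures for Finding a Free Rectangle}\label{sec:free}
\subsection{Avoiding Quadrants}
We identify the rectangle $[-c,a]\times[-d,b]$ with the quadruple $(a,b,c,d)$. Unit height means $b+d=1$, and squares satisfy $a+c=b+d$. A \emph{quadrant of type $ab$} with corner $(a_0,b_0)$ \emph{hits} the quadruple if $a\ge a_0$ and $b\ge b_0$. The types $bc$, $cd$, and $da$ are defined by cyclic symmetry. Two types are \emph{adjacent} if they share a letter and \emph{opposite} otherwise.

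In the \emph{quadrant problem} we maintain $O(n)$ quadrants and $O(n)$ rectangles, called \emph{candidates}, under insertions and deletions. A query asks for a \emph{free} candidate, that is, one hit by no quadrant, if there is one. An upper bound such as $a<\alpha$ can be added to a query by temporarily inserting a quadrant whose other threshold is sufficiently small.

The first lemma combines envelopes of subtrees, as used by Overmars and van Leeuwen~\cite{OvL}, with path copying~\cite{ST}.

\begin{lemma}\label{lem:two}
The quadrant problem can be solved with $\Ot(1)$ worst-case time per operation and $\Ot(1)$ space per element in each of the following cases.
\begin{enumerate}
\item[(i)] All candidates have unit height.
\item[(ii)] Only two adjacent types occur, say $ab$ and $bc$. Here a query may also prescribe a lower bound $b\ge\beta$ on the shared coordinate.
\item[(iii)] All candidates are squares and only two opposite types occur, say $ab$ and $cd$.
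\end{enumerate}
\end{lemma}
\begin{proof}
We encode a candidate as a triple $(u,p_1,p_2)$. Avoiding a quadrant becomes a \emph{constraint} $p_i<\varphi(u)$ in one of two \emph{channels} $i\in\{1,2\}$.

In cases (i) and (ii), let $(u,p_1,p_2)=(b,a,c)$. Then $\varphi$ is constant on a half-line and $+\infty$ elsewhere; in (i) we use $d=1-u$. The \emph{position} of the constraint is the end of the half-line. The bound $b\ge\beta$ is a temporary constraint with value $-\infty$ on an open half-line. In case (iii), let $u=a-b=d-c$, $p_1=b$, and $p_2=c$. An $ab$-quadrant gives $\varphi(u)=\max\{b_0,a_0-u\}$, with position $a_0-b_0$. A $cd$-quadrant gives $\max\{c_0,d_0-u\}$, with position $d_0-c_0$.

Store candidates and constraints at the leaves of an AVL tree, sorted by $u$ and by position. In (i) and (ii), break ties so that the candidates in the half-line of a constraint are exactly those on one side of its leaf. We view each $\varphi$ as a monotone function on the leaves. A \emph{line} is a function $\tau$ or $\tau-u$, with $\tau\in[-\infty,\infty]$.

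\emph{Envelopes.} Fix a channel. For a node $v$, let $F_v$ be the minimum of the constraints below $v$, restricted to the leaves below $v$. On the leaves below a child $w$ of $v$ we have $F_v=\min\{F_w,\lambda\}$, where $\lambda$ is the minimum of the constraints below the sibling of $w$. These constraints are parallel lines there, so $\lambda$ is a line, which we maintain as a subtree minimum.

The leaves with $\lambda<F_w$ are consecutive. Indeed, in (iii) the function $F_w$ is nonincreasing and $F_w+u$ is nondecreasing. In (i) and (ii), $\lambda$ is constant and $F_w$ is the minimum of a nonincreasing and a nondecreasing function. Each of these monotone functions can be evaluated at a leaf from $O(\log n)$ subtree minima, so binary search finds the range of leaves in $\Ot(1)$ time.

\emph{Profiles.} A \emph{profile at $w$} represents a function on the leaves below $w$. It is either a line or a pair of pointers to profiles at the children of $w$. We obtain a profile for $F_v$ from those of its two children by overwriting one range of leaves in each with a line. We do so without modifying existing profiles: we copy the profiles on the paths to the ends of the range, splitting a line into two copies where necessary. We say that $v$ \emph{owns} the new profiles. It owns $O(\log n)$ profiles, $O(1)$ at any one node. Since owners are ancestors, there are $O(\log n)$ profiles at each node.

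We store two kinds of data at a node $w$.
\begin{enumerate}
\item For each profile $f$ of channel $i$ at $w$, consider the candidates below $w$ with $p_i<f$. We store one that minimizes $p_{3-i}$ and one that minimizes $p_{3-i}+u$. If $f$ is a line, they are found in a range tree on the coordinates $u,p_1,p_1+u,p_2,p_2+u$, with ties in $u$ broken as in the AVL tree. Otherwise they are read off the two children of $f$.
\item For each pair $f,g$ of profiles of channels $1$ and $2$ at $w$, we store a candidate below $w$ with $p_1<f$ and $p_2<g$, if one exists. If one profile is a line, this follows from item~1 for the other. Otherwise it follows from the two pairs of children.
\end{enumerate}
The pair of envelopes at the root answers the query. An update changes the subtrees of $O(\log n)$ nodes. We discard the profiles that they own and rebuild them bottom-up. All other profiles lie in unchanged subtrees and point only to surviving profiles, so their data stay valid. There are $O(\log^2n)$ new profiles and $O(\log^3n)$ new pairs, whose data we compute in order of increasing height.
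\end{proof}

For squares, the four types can be reduced to two at a time.

\begin{lemma}\label{lem:four}
If all candidates are squares, the quadrant problem can be solved with $\Ot(1)$ worst-case time per operation and $\Ot(1)$ space per element.
\end{lemma}
\begin{proof}
We keep the structure of Lemma~\ref{lem:two} for each of the six pairs of types. During a query we may assume that every type occurs, by adding quadrants that hit no candidate. Let $U_{ab}\subseteq\mathbb R^2$ be the union of the $ab$-quadrants, and likewise for the other types. Each such set $U$ is closed, and both $U$ and its interior are preserved by increasing a coordinate. If $p\in U$ and $q$ is strictly larger in both coordinates, then $q$ is interior to $U$.

For $u\in\mathbb R$ define $S(u)=(a(u),b(u),c(u),d(u))$ by
\[
b(u)=\min_{(a_0,b_0)}\max\{b_0,a_0-u\},\qquad c(u)=\min_{(c_0,d_0)}\max\{c_0,d_0-u\},
\]
$a(u)=b(u)+u$, and $d(u)=c(u)+u$, where the minima range over the quadrants of types $ab$ and $cd$. This quadruple satisfies $a+c=b+d$, and its pairs $(a,b)$ and $(c,d)$ lie on the boundaries of $U_{ab}$ and $U_{cd}$. All four functions are continuous. The functions $b,c$ are nonincreasing and unbounded above, and $a,d$ are nondecreasing and unbounded above. Hence there are $u_1>-\infty$ and $u_2<\infty$ with
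\[
(b(u),c(u))\in\operatorname{int}U_{bc}\iff u<u_1,\qquad (d(u),a(u))\in\operatorname{int}U_{da}\iff u>u_2 .
\]

To compute $u_1$, note that $b(u)>y$ if and only if $u<f(y):=\min\{a_0:b_0\le y\}-y$. Likewise $c(u)>z$ if and only if $u<g(z):=\min\{d_0:c_0\le z\}-z$. Thus $u_1$ is the maximum of $\min\{f(y),g(z)\}$ over the corners $(y,z)$ of the $bc$-quadrants. Order these corners by $y$ and replace $z$ by its prefix minimum, which does not change $U_{bc}$. Along this order $f$ is nonincreasing and $g$ is nondecreasing. So binary search, using search trees with prefix minima, finds $u_1$ in $\Ot(1)$ time. The computation of $u_2$ is symmetric.

We claim that $u_1\le u_2$ holds either in this construction or in the symmetric one, which starts from the types $bc$ and $da$. Otherwise there is a quadruple $(a,b,c,d)$ whose $ab$- and $cd$-pairs are boundary points and whose other two pairs are interior points, and a quadruple $(a',b',c',d')$ with these roles exchanged. Coordinatewise,
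\[
(b,c)\not\le(b',c'),\quad (d,a)\not\le(d',a'),\quad (a',b')\not\le(a,b),\quad (c',d')\not\le(c,d).
\]
If $b>b'$, we obtain in turn $a'>a$, $d>d'$, and $c'>c$. Otherwise $c>c'$, and we obtain $d'>d$, $a>a'$, and $b'>b$. Both outcomes contradict $a+c=b+d$ and $a'+c'=b'+d'$.

So assume $u_1\le u_2$. Both values are then finite; write $S(u_i)=(a_i,b_i,c_i,d_i)$. None of the four pairs of $S(u_1)$ or $S(u_2)$ is an interior point. Moreover, $(b_1,c_1)\in U_{bc}$ and $(d_2,a_2)\in U_{da}$. We ask five queries:
\begin{center}
\begin{tabular}{l|ccccc}
types & $ab,bc$ & $bc,cd$ & $cd,da$ & $da,ab$ & $ab,cd$\\\hline
bounds & $b\ge b_1$ & $c\ge c_1$ & $d\ge d_2$ & $a\ge a_2$ & $b<b_1,\ c<c_1,\ d<d_2,\ a<a_2$
\end{tabular}
\end{center}
Every free candidate is a valid answer to one of them. Conversely, every answer is free. An answer to the first query has $a<a_1$ and $c<c_1$, because it avoids $U_{ab}$ and $U_{bc}$. Hence $d=a+c-b<d_1$, and it also avoids $U_{cd}$ and $U_{da}$. The next three queries are symmetric. In the fifth, the bounds exclude $U_{bc}$ and $U_{da}$.
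\end{proof}

\begin{lemma}\label{lem:sqrt}
For arbitrary candidates, the quadrant problem can be solved with $\Ot(\sqrt n)$ amortized time per operation.
\end{lemma}
\begin{proof}
Sort the candidates and the $ab$- and $bc$-quadrants by $b$-coordinate, with quadrants first in a tie. Cut this list into $O(\sqrt n)$ blocks of $O(\sqrt n)$ elements. Each candidate counts the quadrants of its own block that hit it. Each block has a structure from Lemma~\ref{lem:two}(ii) with all $cd$- and $da$-quadrants and with its own candidates of count zero. An update costs $\Ot(\sqrt n)$.

For the candidates of a block, the quadrants of later blocks are irrelevant, and those of earlier blocks impose one upper bound on $a$ and one on $c$. So a query needs $\Ot(1)$ time per block. Splitting or merging blocks costs $\Ot(n)$ and is charged in the usual way to $\Omega(\sqrt n)$ updates.
\end{proof}

\subsection{From Rectangles to Quadrants}\label{sub:boxes}
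Apply list labeling to the sorted $x$-coordinates of all sides in $\cR$, with left sides before right sides in a tie, and likewise to the $y$-coordinates. Replacing coordinates by labels preserves the intersection graph. A \emph{box} is a product of two dyadic intervals of labels. There are $\chi=O(\log^2n)$ \emph{shapes} of boxes, that is, pairs of side lengths. A rectangle \emph{belongs to} the smallest box containing it in label space, and it contains the center of that box. So rectangles of one box pairwise intersect, and rectangles of different boxes of one shape are disjoint. A rectangle is \emph{local} to a box if one of its corners lies in the box. It is local to at most $4\chi$ boxes, including its own.

Let $B$ be a box and $o\in\cR$. Suppose that the right and top sides of $o$ lie to the right of and above the center of $B$, respectively. Then a rectangle of $B$ meets $o$ exactly if its upper right corner is coordinatewise at least the lower left corner of $o$. The other cases are symmetric. Thus, for all rectangles of $B$, meeting $o$ is the same as being hit by one quadrant, which we express in the \emph{original} coordinates.

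Now let some members of $\cR$ be designated as candidates and some as \emph{obstacles}; a rectangle may be both. Each box that has a candidate or a local obstacle stores an instance of the quadrant problem for these. A change to the candidates, to the obstacles, or to $\cR$ costs $\Ot(1)$ quadrant operations. Here relabeled rectangles are removed with their old labels and reinserted with their new ones.

\begin{lemma}\label{lem:test}
The following queries take $\Ot(1)$ time plus $\Ot(1)$ quadrant operations.
\begin{itemize}
\item $\textsc{Test}(B,X)$, for a box $B$ and a set $X$ of obstacles stored in a range tree. It returns a candidate of $B$ that meets neither a local obstacle nor a member of $X$, or else a \emph{certificate}: at most four members of $X$ such that every candidate of $B$ meets one of them or a local obstacle.
\item $\textsc{Find}(z)$, for a point $z$. It returns a candidate that meets no obstacle, or correctly reports that no such candidate contains $z$.
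\end{itemize}
\end{lemma}
\begin{proof}
An obstacle that meets $B$ and is not local spans $B$ horizontally or vertically. Among the members of $X$ that span $B$ horizontally and have their top side above its center, choose the one with the lowest bottom side. A rectangle of $B$ that meets any of these obstacles meets the chosen one. Make the symmetric choice in the other three directions, temporarily insert the quadrants of the chosen obstacles, and query. This implements \textsc{Test}.

For \textsc{Find}, consider the last entry of the $x$-list that is smaller than the $x$-coordinate of $z$ or is a left side equal to it, and the analogous entry of the $y$-list. Every rectangle containing $z$ contains this pair of labels. We test the $\chi$ boxes containing the pair, with $X$ the set of all obstacles.
\end{proof}

\section{Algorithms with Polylogarithmic Worst-Case Update Time}\label{sec:wc}
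We maintain a greedy MIS with respect to a changing ranking of the rectangles. The ranking ensures that everything an update can influence is stabbed by $\Ot(1)$ points.

\subsection{Repairing a Ranked Family}
Suppose that each rectangle has a \emph{rank} from a fixed ordered set of size $\Ot(1)$. An \emph{ascending path} is a sequence of rectangles with nondecreasing ranks in which consecutive rectangles intersect. Let $\Up(r)$ be the set of rectangles reachable from $r$ by ascending paths, including $r$. A dynamic ranking is \emph{good} if it uses $\Ot(n)$ space and the following take $\Ot(1)$ worst-case time:
\begin{itemize}
\item processing an update and listing the rectangles whose ranks change;
\item computing, for a given $r\in\cR$, a set of points that stabs $\Up(r)$.
\end{itemize}

A rectangle is \emph{covered} if it meets a member of $M$, possibly itself, whose rank is at most its own. Our invariant is that $M$ is independent and all rectangles are covered, which makes $M$ maximal. For every rank $\rho$ we keep the structure of Section~\ref{sub:boxes}. Its candidates are the rectangles of rank $\rho$, and its obstacles are the members of $M$ of rank at most $\rho$.

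\op{Insertion/Deletion} Let $X$ consist of the updated rectangle and those whose ranks change. We proceed in two phases. First we delete the members of $X$ that are present and run \textsc{Repair} with a set $Z$ stabbing their sets $\Up(\cdot)$ in the old ranking. Then we insert the members of $X$ that should be present, with their new ranks, and run \textsc{Repair} with a set $Z$ stabbing their sets $\Up(\cdot)$ in the new ranking. To learn $X$ while the old ranking is still available, we first perform the update on the ranking and undo it from a log.

\op{Repair} Go through the ranks $\rho$ in increasing order. For each $z\in Z$, call $\textsc{Find}(z)$ in the structure of rank $\rho$ until it returns nothing. Whenever it returns a rectangle $s$, remove from $M$ all members that meet $s$, found in a range tree, and add $s$ to $M$.

\begin{lemma}\label{lem:repair}
Given a good ranking of unit-height rectangles or of squares, an MIS can be maintained in $\Ot(1)$ worst-case update time and $\Ot(n)$ space.
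\end{lemma}
\begin{proof}
Consider either phase. Let $W$ be the set of present rectangles in the sets $\Up(\cdot)$ that define $Z$. It is closed under ascending paths, and when \textsc{Repair} starts it contains all uncovered rectangles.

The latter property persists. A returned rectangle $s$ is uncovered, so $s\in W$. A member $e$ removed because of $s$ has larger rank than $s$, so $e\in W$. Every rectangle that thereby becomes uncovered meets $e$ and has rank at least that of $e$, so it is in $W$ too.

From round $\rho$ on, no member of rank at most $\rho$ is removed. As $Z$ stabs $W$, all rectangles of rank $\rho$ are covered after round $\rho$, and they stay covered. The added rectangles all remain in $M$, and the removed ones were all in $M$ at the start. Each group is therefore an independent subset of $W$ and has size at most $|Z|=\Ot(1)$. The bounds follow from Lemmas~\ref{lem:two}, \ref{lem:four}, and~\ref{lem:test}.
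\end{proof}

\subsection{Pivots for Dynamic Intervals}
An interval tree assigns each interval to the highest splitting point that it contains. We need a version in which every update reassigns only few intervals. Our schedule is a variant of the logarithmic method with background rebuilding~\cite{BS,Ov}. Order intervals by length, breaking ties by identifier, and denote this order by $\prec$.

\begin{lemma}\label{lem:pivot}
For a dynamic set of at most $n$ closed intervals we can maintain, in $\Ot(1)$ worst-case time and $\Ot(n)$ space, an explicit \emph{pivot} $\pi(I)\in I$ and \emph{priority} $h(I)\in\{1,\dots,H\}$ for every interval $I$, where $H=O(\log^2n)$, and a set $\Theta$ of $O(\log n)$ lengths, such that the following hold.
\begin{enumerate}
\item[(a)] Intersecting intervals of equal priority have the same pivot.
\item[(b)] If $\pi(J)\in I$ and $h(J)>h(I)$, then $I\prec J$, and $|I|\le\theta\le|J|$ for some $\theta\in\Theta$.
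\item[(c)] For a given $q\in\mathbb R$ we can compute in $\Ot(1)$ time a set $C(q)$ with this property: if $q\in I_1$, the priorities of $I_1,\dots,I_k$ are nondecreasing, and consecutive intervals intersect, then $\pi(I_k)\in C(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We keep an ordered list of $O(\log n)$ \emph{slots}. A slot holds a static balanced search tree on $O(n)$ distinct points and a \emph{cut} in the order $\prec$. It is \emph{active} for the intervals above its cut. For an interval $I$, take the last slot that is active for $I$ and has a point in $I$. Let $\pi(I)$ be the point of least depth of that slot in $I$. The priority is the pair (slot, negated depth), ordered lexicographically. The set $\Theta$ consists of the lengths at which the finite cuts lie.

Between two points of equal depth in a tree lies a point of smaller depth. This proves (a). In (b), the slot of $\pi(J)$ is active for $J$ but cannot be active for $I$, so its cut separates them.

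For (c), we first show that an interval $I$ with $h(I)\le h$ contains at most two pivots of intervals of priority $h$. Suppose it contains three, and let $J$ be an interval of priority $h$ with the middle one. By (a), $J$ contains neither of the other two, so $|J|<|I|$. Now (b) gives $h(I)=h$, and (a) makes the three pivots equal, a contradiction.

Each run of equal priority in $I_1,\dots,I_k$ has a common pivot, so its union is covered by two of its members. The union of the whole sequence is thus an interval that contains $q$ and at most $4H$ pivots of priority $h(I_k)$. We let $C(q)$ contain, for every priority, the $4H$ nearest pivots in use on each side of $q$. One search tree per priority provides them.

\emph{Schedule.} It remains to ensure that pivots exist and rarely change. The \emph{age} of an interval is the number of updates since its insertion. The first slot is always active and holds the left endpoints of the intervals of ages $0$ and $1$. It is followed by two slots for each \emph{level} $g=0,\dots,G$, where $G=\lceil\log_2n\rceil$.

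Level $g$ divides time into periods of $2^g$ updates. In each period one of its slots is active for all intervals and the other is renewed; the roles alternate. To renew a slot, raise its cut to $+\infty$, replace its tree, and lower the cut to $-\infty$. For $g<G$, the new tree holds the left endpoints of the intervals inserted in the three preceding periods. For $g=G$, it holds those of all surviving intervals inserted before the current period, and possibly of some deleted during it. Hence, for $g<G$, the fully active slot has a point in every interval whose age is in $[2^{g+1},2^{g+2}]$. For $g=G$ this holds for all ages from $2^{G+1}$ on. So every interval has a pivot.

Call an interval \emph{young} for level $g$ if its age is at most $2^{g+2}$ or if $g=G$. An interval that is not young for $g$ after an update takes its pivot from a higher level both before and after that update, so level $g$ does not affect it. Only $O(2^g)$ intervals are young for $g$ during a period. We keep them sorted by $\prec$ and spread the renewal over the period. In each update the cut then passes $O(1)$ young intervals, and $O(\log n)$ time is spent on the new tree. A tree is replaced only while it is inactive for all intervals. It therefore suffices to recompute the pivots of the $O(\log n)$ young intervals passed by the cuts and of the intervals of age at most~$2$.
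\end{proof}

\subsection{Rectangles of Unit Height and Arbitrary Width}
As in~\cite{AKS,BLN}, we divide the rectangles into rows. If $r$ has its bottom side at height $y$, its \emph{row} is $j(r)=\lceil y\rceil$. The horizontal line at height $j(r)$ meets $r$, and the rows of intersecting rectangles differ by at most one. Apply Lemma~\ref{lem:pivot} to the $x$-projections. The rank of $r$ is the pair consisting of the priority of its projection and $j(r)\bmod2$, ordered lexicographically.

\begin{theorem}\label{thm:height}
There is a deterministic algorithm that maintains an MIS of at most $n$ rectangles of unit height and arbitrary width in $\log^{O(1)}n$ worst-case time per insertion or deletion, using $\Ot(n)$ space.
\end{theorem}
\begin{proof}
Let $q$ lie in the $x$-projection of $r$. Along an ascending path from $r$, all pivots lie in $C(q)$. The row can change only when the rank increases, which happens fewer than $2H$ times. Hence $C(q)\times\{j(r)-2H,\dots,j(r)+2H\}$ stabs $\Up(r)$. The ranking is good, and Lemma~\ref{lem:repair} applies.
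\end{proof}

\subsection{Squares of Arbitrary Size}
The classical greedy order for fat objects is by increasing size. With this order an update can propagate through $\Omega(n)$ scales. We follow it only between groups of squares that have different anchor points, and rank the squares of one group by their distances from its anchor.

For a square $s$, let $\ell(s)=\lfloor\log_2|s|\rfloor$ and fix a point $o(s)\in s\cap2^{\ell(s)}\mathbb Z^2$. Let the \emph{color} $\kappa(s)\in\{0,\dots,15\}$ encode $o(s)/2^{\ell(s)}$ modulo $4$. Let $N(s)$ be the square with center $o(s)$ and half side length
\[
\rad(s)=4\,(20+\kappa(s))\,2^{\ell(s)},\qquad\text{so that}\qquad 40|s|<\rad(s)\le140|s|.
\]
We write $r\prec s$ for the order by $\rad$, with ties broken by identifier.

\begin{observation}\label{obs:nest}
If $r\prec s$ intersect, then $N(r)\subseteq N(s)$. If in addition $\rad(r)=\rad(s)$, then $o(r)=o(s)$.
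\end{observation}
\begin{proof}
We have $\ell(r)\le\ell(s)$ and $\|o(r)-o(s)\|\le|r|+|s|<4\cdot2^{\ell(s)}$. Equal radii imply equal values of $\ell$ and $\kappa$, and hence $o(r)=o(s)$. Different radii differ by at least $4\cdot2^{\ell(s)}$.
\end{proof}

Apply Lemma~\ref{lem:pivot} to the $x$-projections of the squares $N(s)$, and separately to their $y$-projections. This gives priorities $h_x(s)$ and $h_y(s)$. The two pivots form a point $p(s)\in N(s)$, the \emph{anchor} of $s$. Let $\delta(s)\le140|s|$ be the distance from $p(s)$ to $s$, and put
\[
J(s)=[\delta(s),\,\delta(s)+|s|].
\]
This interval contains $\|z-p(s)\|$ for all $z\in s$. Call $s$ \emph{far} if $\delta(s)>|s|$ and \emph{near} otherwise. A far square satisfies
\begin{equation}\label{eq:far}
J(s)\subseteq[\,|s|,\,141|s|\,].
\end{equation}
We store the intervals $J(s)$ of all near squares in a third structure from Lemma~\ref{lem:pivot}.

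The rank of $s$ is $(h_x(s),h_y(s),e(s))$, ordered lexicographically. For a far square, $e(s)\in\{1,\dots,144\}$ encodes the pair $(\ell(s)\bmod9,\kappa(s))$. For a near square, $e(s)$ is $144$ plus the priority of $J(s)$.

\begin{lemma}\label{lem:good}
This ranking is good.
\end{lemma}
\begin{proof}
An update changes $\Ot(1)$ anchors and so causes $\Ot(1)$ updates of the third structure. It remains to stab $\Up(r)$. Write $C_x$, $C_y$, and $C_J$ for the sets of Lemma~\ref{lem:pivot}(c) in the three structures. Consider a shortest ascending path from $r$ to some member of $\Up(r)$.

\emph{Step 1: there are few possible anchors.} Let $s,s'$ be consecutive on the path. If $s\prec s'$, then Observation~\ref{obs:nest} and Lemma~\ref{lem:pivot}(b) give $h_x(s)\le h_x(s')$ and $h_y(s)\le h_y(s')$. If $s'\prec s$, they give the reverse inequalities, and both are equalities because the rank does not decrease. So $h_x$ and $h_y$ are both nondecreasing along the path.

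The path therefore splits into at most $2H$ \emph{stages} on which $(h_x,h_y)$ is constant. By Lemma~\ref{lem:pivot}(a), each stage has a single anchor. By Lemma~\ref{lem:pivot}(c), all anchors lie in $A=C_x(q_x)\times C_y(q_y)$, where $(q_x,q_y)=o(r)$.

\emph{Step 2: each stage has $O(1)$ far squares.} Within a stage, the far squares precede the near ones, and consecutive squares have intersecting intervals $J$. By~\eqref{eq:far}, the values of $\ell$ of consecutive far squares differ by at most $8$. If their ranks are equal, they thus agree in $\ell$ and $\kappa$, and they share the point $o$ by Observation~\ref{obs:nest}. A shortest path has at most two such squares in a row. So a stage has at most $288$ far squares.

\emph{Step 3: there are few possible scales.} Let $D$ consist of $|r|$, all nonzero distances between points of $A$, and the lengths in the sets $\Theta$ of the first two structures. Define the \emph{error} of $s$ as the minimum of $|\log_2(x/\sigma)|$ over positive $x\in J(s)$ and $\sigma\in D$. The square $r$ has error $O(1)$. We claim the following for consecutive squares $s,s'$, provided that $s$ is far or $s'$ starts a new stage:
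\begin{quote}
$s'$ has error $O(1)$, or $s$ is far and the error of $s'$ exceeds that of $s$ by at most $O(1)$.
\end{quote}
Within a stage this follows from~\eqref{eq:far} and $J(s)\cap J(s')\ne\emptyset$. So let $s'$ start a new stage. Let $p$ and $p'$ be the anchors of $s$ and $s'$. Choose $z\in s\cap s'$, and put $x=\|z-p'\|\in J(s')$.
\begin{itemize}
\item Suppose $p'\in N(s)$. One of $h_x,h_y$ increases strictly, so Lemma~\ref{lem:pivot}(b) gives $\theta\in D$ with $2\rad(s)\le\theta\le2\rad(s')$. Then $\delta(s')\le x\le\theta$ and $|s'|\ge\theta/280$. Hence $J(s')$ meets $[\theta/280,\theta]$, and $s'$ has error $O(1)$.
\item Suppose $p'\notin N(s)$ and $x\ge2\|z-p\|$. Then $0<x/2\le\|p-p'\|\le3x/2$. Since $\|p-p'\|\in D$, the error of $s'$ is $O(1)$.
\item Suppose $p'\notin N(s)$ and $x<2\|z-p\|$. Then $39|s|<x<282|s|$. Also $\delta(s)\ge\|z-p\|-|s|>|s|$, so $s$ is far. The claim follows from~\eqref{eq:far}.
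\end{itemize}
By Step 2 the path has $O(H)$ far squares. Induction along the path now shows that every far square, and the first near square of every stage, has error $O(H)$.

\emph{Step 4: the stabbing points.} Let $\gamma=141/140$ and $T=\{\sigma\gamma^j:\sigma\in D,\ j\in\mathbb Z,\ |j|\le c_0H\}$ for a sufficiently large constant $c_0$. The right endpoint of any $J(s)$ is at least $\gamma$ times its left endpoint. So for every square covered by Step 3, the interval $J(s)$ contains a number of $T$. Now apply Lemma~\ref{lem:pivot}(c) to the near squares of each stage. It follows that for \emph{every} square $s$ on the path, $J(s)$ contains a number $t$ of
\[
T'=T\cup\bigcup_{\tau\in T}C_J(\tau).
\]
For this number, $\delta(s)\le t\le141|s|$. Hence $s$ contains a point of the grid $p(s)+\frac{t}{141}\mathbb Z^2$ within distance $2t$ of $p(s)$; for $t=0$ this is $p(s)$ itself. We output these $O(1)$ grid points for each pair in $A\times T'$. The sets $A$, $D$, and $T'$ do not depend on the path and are computed in $\Ot(1)$ time.
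\end{proof}

Lemmas~\ref{lem:repair} and~\ref{lem:good} together prove the following.

\begin{theorem}\label{thm:squares}
There is a deterministic algorithm that maintains an MIS of at most $n$ axis-parallel squares of arbitrary sizes in $\log^{O(1)}n$ worst-case time per insertion or deletion, using $\Ot(n)$ space.
\end{theorem}

\section{An Amortized Algorithm for Arbitrary Rectangles}\label{sec:am}
We now use a single structure from Section~\ref{sub:boxes}, with candidates $\cR$ and obstacles $M$. Each nonempty box keeps a certificate in the sense of Lemma~\ref{lem:test}, and each member of $M$ may appear in only $\Ot(1)$ certificates. When the certificates cannot be spread this evenly, we find an exchange that enlarges $M$. Paying for work by the growth of $M$ is an idea from dynamic MIS algorithms for graphs~\cite{AOSS,OSSW}.

Let $L=\lfloor\log_2n\rfloor+1$ and $\Gamma=48\chi$. A nonempty box either has a certificate and a \emph{level} in $\{0,\dots,L\}$, or it is \emph{dirty}, has no certificate, and has level $L+1$. Let $n_i$ be the number of boxes of level $i$. A member of $M$ is \emph{full} at level $i$ if it occurs in $\Gamma$ certificates of that level. We keep the set $X_i$ of members that are not full at level $i$ in a range tree. When a rectangle leaves $M$, we make dirty all nonempty boxes to which it is local or whose certificate contains it. There are at most $\Delta=4\chi+\Gamma(L+1)$ of them. All other certificates stay valid.

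\op{Insertion/Deletion} An insertion makes the box of the new rectangle dirty. A deletion removes the rectangle from $M$ if necessary, and discards the level and certificate of its box if the box becomes empty. The $O(\log^2n)$ relabeled rectangles are treated as deleted and reinserted. We then repeatedly apply the first applicable rule.
\begin{enumerate}
\item Suppose $m:=n_{i+1}>n_i/2$ for some $i<L$. Call $\textsc{Test}(B,X_i)$ for the $m$ boxes $B$ of level $i+1$ in turn. If it returns a certificate, move $B$ to level $i$ with that certificate. If more than $m/2$ calls return rectangles, let $Y$ consist of the returned rectangles of the most frequent box shape. Remove from $M$ the set $F$ of members that are now full at level $i$, and add $Y$.
\item Suppose some box $B$ is dirty. Call $\textsc{Test}(B,M)$. If it returns a rectangle, add it to $M$ and give $B$ the empty certificate; otherwise use the returned certificate. Put $B$ at level~$L$.
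\end{enumerate}

\begin{lemma}\label{lem:am}
The rules restore an MIS, using amortized $\Ot(1)$ time and $\Ot(1)$ quadrant operations per update.
\end{lemma}
\begin{proof}
In Rule 1, the rectangles of $Y$ belong to different boxes of one shape, so they are disjoint. None was in $M$, because a rectangle is local to its own box. The set $X_i$ only shrinks during the tests, so no member of $Y$ meets $M\setminus F$. Thus $M$ stays independent. When Rule 2 is applied, $n_L\le n/2^L<1$, so no member is full at level $L$. The empty certificate is valid because the rectangles of $B$ pairwise intersect. When neither rule applies, all nonempty boxes have certificates, and $M$ is maximal.

Let $\omega=\Delta(L+1)+4\chi$, and let $\Psi$ be the sum of the levels of all nonempty boxes minus $\omega|M|$. Rule 2 uses $\Ot(1)$ operations and lowers $\Psi$ by at least $1$. Rule 1 uses $\Ot(m)$ operations. Without an exchange it lowers $\Psi$ by at least $m/2$. With an exchange, level $i$ has fewer than $3m$ boxes after the tests, so
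\[
|F|\le\frac{12m}{\Gamma}=\frac m{4\chi},\qquad |Y|\ge\frac m{2\chi}.
\]
Then $\Psi$ changes by at most $|F|\Delta(L+1)-\omega(|Y|-|F|)\le-m$. An update itself raises $\Psi$ by $\Ot(1)$. Initially $\Psi=0$, and $\Psi\ge-\omega k$ throughout the first $k$ updates. So the rules terminate and use $\Ot(k)$ operations in total.
\end{proof}

A \emph{label class} is the set of all rectangles with a given height, a given width, or a given ratio of width to height. After scaling or exchanging the axes, Lemma~\ref{lem:two}(i) or Lemma~\ref{lem:four} applies to its members. With $k$ classes we solve the quadrant problem separately for the candidates of each class. For arbitrary rectangles we use Lemma~\ref{lem:sqrt}. Lemma~\ref{lem:am} now gives the following.

\begin{theorem}\label{thm:am}
There is a deterministic algorithm that maintains an MIS of at most $n$ arbitrary axis-parallel rectangles in $\Ot(\sqrt n)$ amortized update time. If the rectangles come from $k$ given label classes, the amortized update time can be made $\Ot(k)$.
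\end{theorem}

\section{Lower Bounds}\label{sec:lb}
Amortization cannot be avoided in Theorem~\ref{thm:am}, even for $k=2$. The complete bipartite example of Censor-Hillel et al.~\cite{CHK} is realized by $n/2$ disjoint unit-height rectangles crossing $n/2$ disjoint unit-width rectangles. Every MIS is one whole family. If we delete the initially selected family one rectangle at a time, some deletion adds $n/2$ rectangles to $M$.

For amortized time we use \emph{online matrix-vector multiplication} (OMv)~\cite{HKNS}. Here a Boolean $N\times N$ matrix $A$ is preprocessed in polynomial time. Then $N$ Boolean vectors $v$ arrive, and each Boolean product $Av$ must be output before the next vector is seen. Henzinger et al.~\cite{HKNS} conjectured that $O(N^{3-\varepsilon})$ total time is impossible. Since related hypotheses have recently been refuted~\cite{AV}, we give a quantitative reduction, which holds regardless of that conjecture.

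Encoding a matrix by geometric objects is a standard approach; see Dallant and Iacono~\cite{DI}. Like Bernstein et al.~\cite{BBFKS}, we respond to an uninformative MIS by destroying it. Our construction makes each further uninformative answer expensive for the algorithm.

\begin{theorem}\label{thm:lb}
Fix $\eta>0$. Suppose that a deterministic algorithm explicitly maintains an MIS of at most $n$ rectangles of aspect ratio at most $1+\eta$, and that, after polynomial initialization, it processes any $k$ updates in time $kT(n)$, where $T(n)=O(n^{1/5})$. Then OMv can be solved in time $O\bigl(N^{7/3}\,T(O(N^{5/3}))^2\bigr)$.
\end{theorem}
In particular, polylogarithmic update time gives $N^{7/3}\log^{O(1)}N$ time for OMv, and update time $O(n^{1/5-\varepsilon})$ gives $O(N^{3-10\varepsilon/3})$.
\begin{proof}
Pad the matrix so that $N=g^3$, and split it into $g$ blocks of $g^2$ rows. We run one instance per block, with $n=2g^5$. Put $T=\lceil T(n)\rceil$ and $t=4T$. Index the rows of a block by $0\le i<g^2$. Write a column index as $j=j_0g^2+j_1g+j_2$, with $0\le j_0,j_1,j_2<g$.

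\emph{Construction.} Let $\Lambda$ be an integer much larger than $N$ and $N/\eta$. For every entry $A_{ij}=1$, insert the \emph{large} rectangle $r_{ij}=(\Lambda+a,\Lambda+b,\Lambda+c,\Lambda+d)$ with offsets
\[
(a,b,c,d)=(j,\ -j,\ ig+j_1,\ -ig+j_2).
\]
These rectangles contain the origin and have aspect ratio at most $1+\eta$. For integers $a_0,b_0$ of absolute value at most $N$, the \emph{bundle} $ab(a_0,b_0)$ consists of $t$ disjoint small squares in the open unit square with upper right corner $(\Lambda+a_0,\Lambda+b_0)$. A large rectangle contains the bundle if $a\ge a_0$ and $b\ge b_0$, and misses it otherwise. Bundles of the other three types are defined symmetrically. Distinct bundles are disjoint, and all coordinates can be scaled to integers of $O(\log N)$ bits. We use three kinds of bundles.
\begin{itemize}
\item The \emph{column bundle} $ab(j,-j)$ meets exactly the rectangles of column $j$.
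\item The \emph{row bundles} of row $i$ are $cd(ig+k,-ig)$ for $0\le k<g$ and $cd(ig,-ig+k)$ for $0<k<g$. They meet exactly the rectangles of row $i$ with $j_1\ge k$ and with $j_2\ge k$, respectively.
\item The \emph{cut bundles} of row $i$ are $bc(1-kg^2,(i+1)g)$ and $da(-(i-1)g,kg^2)$ for $0<k<g$. They meet exactly the rectangles of rows greater than $i$ with $j_0<k$, and those of rows less than $i$ with $j_0\ge k$, respectively.
\end{itemize}

To compute $(Av)_i$, we arrange that the bundles present are the column bundles with $v_j=0$, the row bundles of all rows except $i$, and the cut bundles of row $i$. There are at most $g^5+O(tg^3)\le n$ rectangles for large $g$. Going through all rows takes $O(tg^3)$ updates per vector.

A large rectangle misses all bundles if and only if it is some $r_{ij}$ in row $i$ with $v_j=1$. Any two of the other large rectangles meet different sets of bundles. Indeed, for a rectangle outside row $i$, the row bundles determine its row, $j_1$, and $j_2$, and the cut bundles determine $j_0$. A rectangle in row $i$ meets only its column bundle.

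\emph{Probing a row.} The set $M$ contains at most one large rectangle, together with all small squares disjoint from it. While $M$ contains a large rectangle that meets a bundle, delete that rectangle. If this process ends with a large rectangle in $M$, then $(Av)_i=1$. Otherwise, by maximality, every remaining large rectangle meets a bundle. So does every deleted one, and $(Av)_i=0$. Afterwards, reinsert the deleted rectangles.

\emph{Running time.} A block has $P=Ng^2=g^5$ probes and $U=O(tg^6)$ updates outside the probes. Let $K$ be the number of deletions inside probes. Two rectangles deleted consecutively in a probe meet different sets of bundles, so deleting the first causes at least $t$ changes to $M$. Each change takes a unit of time. Therefore
\[
t(K-P)\le T(U+2K),
\]
which gives $K\le2P+U/2$. Each block takes $O(T^2g^6)$ time, and all blocks together take $O(T^2g^7)=O(T^2N^{7/3})$.
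\end{proof}

\section{Conclusions}
Uniform size is not needed to maintain an MIS deterministically in polylogarithmic worst-case time: a common height or a common aspect ratio suffices. Our results are theoretical, and we have not implemented the algorithms. It remains open (i) to lower the exponents of the logarithms to a practical range, (ii) to close the gap between the $\Ot(\sqrt n)$ bound for arbitrary rectangles and the exponent $1/5$ in Theorem~\ref{thm:lb}, and (iii) to obtain comparable results for disks, for which we have no analogue of Lemma~\ref{lem:four}.

\end{document}
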